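# Spontaneous symmetry breaking and localized gravity from a 5D conformal scalar

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study 5D Einstein gravity coupled to a conformal scalar with potential $|\phi|^{10/3}$, a model that Moon and Oh proposed as a way to turn their symmetry-breaking vacuum into a brane-world. We determine when this happens without brane sources. The regular solutions with 4D Minkowski slices include a family that breaks conformal symmetry spontaneously, has a normalizable Goldstone mode and is stable in all sectors. None of them localizes the graviton. With AdS$_4$ slices there is exactly one domain wall between the two broken vacua, and it is also stable. As the vacuum value of the scalar approaches the Planck value, this wall binds one graviton whose squared mass vanishes linearly, with an explicit coefficient. The rest of the Kaluza–Klein tower stays above a gap, whose limit is exactly $3/4$ in AdS$_4$ units.

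## 1. Introduction

Conformal symmetry leaves little freedom in a scalar action. In five dimensions it fixes the curvature coupling and forces the potential to be $|\phi|^{10/3}$. Moon and Oh [1] found solutions of this theory with 4D Minkowski slices and observed that negative curvature gives the scalar two symmetry-breaking minima. They also showed that the tensor modes obey a stable conformal quantum mechanics.

Their theory is Einstein gravity in another Weyl frame, so the scale of the breaking can be changed by a gauge transformation. Its graviton has no normalizable zero mode. They therefore suggested adding a separate Einstein–Hilbert term and asked whether the symmetry breaking could then stabilize a brane. We answer this question for branes made of the scalar itself.

Thin branes localize a massless graviton if they are flat [2], and a light massive one if they are AdS$_4$ [3]. Smooth AdS$_4$ branes have been built by choosing the warp factor first [4, 5, 6], and scalar stability was checked numerically for such an example in [5]. A given potential need not localize gravity. For instance, Janus walls [7] are regular, but the supersymmetric one binds no graviton and instead decompactifies a flat direction [8]. Light gravitons do occur in ten-dimensional solutions with five-branes [9]. In the model studied here the potential is fixed by symmetry, and only one dimensionless coupling enters the field equations.

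The action is

$$
S=\int d^5x\sqrt{-g}\left[\frac{M^3}{2}\Big(R+\frac{12}{\ell^2}\Big)-\frac{3}{32}\phi^2R-\frac12(\partial\phi)^2-V_0|\phi|^{10/3}\right].\tag{1.1}
$$

Define

$$
\sigma=\frac{\phi}{\phi_P},\qquad \phi_P^2=\frac{16M^3}{3},\qquad \lambda=\frac{V_0\ell^2\phi_P^{10/3}}{6M^3}.\tag{1.2}
$$

The scalar stress tensor is traceless, so every solution has $R=-20/\ell^2$. The effective potential of [1] then has its minima at $\sigma=\pm\sigma_v$, where $\sigma_v=\lambda^{-3/4}$. The coefficient of $R$ is proportional to $1-\sigma^2$, so these vacua have a positive Newton constant precisely when $\lambda>1$. We assume this throughout and set

$$
\epsilon=1-\sigma_v^2\in(0,1).\tag{1.3}
$$

We prove the following statements. Stability means linear mode stability, and masses on AdS$_4$ are given in units of its inverse radius.

1. Every regular solution with Minkowski or de Sitter slices has the AdS$_5$ metric and no normalizable massless graviton. The nontrivial Minkowski solutions are stable and carry a normalizable Goldstone mode.
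2. For every $\lambda>1$ there is exactly one regular wall with AdS$_4$ slices joining $-\sigma_v$ to $+\sigma_v$. Its scalar modes have $m^2\ge4$, its vector modes have $m^2=6$, and its tensor modes have $m^2>0$.
3. As $\epsilon\to0$, the tensor masses $m_0<m_1<\dots$ of this wall satisfy
$$
m_0^2=C_*\,\epsilon\,\big(1+o(1)\big),\qquad m_j^2\to\frac34\quad(j\ge1).\tag{1.4}
$$
The constant $C_*>0$ is given in (5.8), and the lightest graviton is localized on the wall.

Some ingredients are known. The reduction to two oscillators with related energies is familiar from cosmology with a conformal scalar [10]. Papadimitriou [11] gave domain-wall solutions of the Einstein–conformal scalar system and discussed their boundary conditions. We claim no novelty for the local integration or for the flat profile itself. Goldstone modes of holographic flows were studied in [12]. What we believe to be new is the global classification, the wall of statement 2, the stability results for this model, and the spectrum (1.4).

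Section 2 reduces the field equations, and Section 3 finds the regular solutions. Section 4 treats scalar and vector perturbations. Section 5 treats tensor perturbations and proves (1.4). Section 6 discusses the results and their limits.

## 2. Dimensional reduction

We choose units with $\ell^2=5/3$. Writing $g=\Phi^{4/3}\bar g$ and $\sigma=\chi/\Phi$ turns (1.1) into

$$
S=\frac{M^3}{2}\int d^5x\sqrt{-\bar g}\left[(\Phi^2-\chi^2)\bar R+\frac{16}{3}\big((\partial\Phi)^2-(\partial\chi)^2\big)+\frac{36}{5}\big(\Phi^{10/3}-\lambda|\chi|^{10/3}\big)\right].\tag{2.1}
$$

This Weyl-invariant action, of the type considered in [13], is the sum of two copies of the action of [1] with opposite kinetic signs. The ratio $\sigma$ is gauge invariant.

Take $\bar g=N^2dz^2+\gamma_{\mu\nu}dx^\mu dx^\nu$, where $\gamma$ is maximally symmetric with curvature $K=0,\pm1$. Put $\Phi=u(z)$ and $\chi=\sigma_vv(z)$. We vary and then set $N=1$. Both $u$ and $v$ solve

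$$
X''=\tfrac94\big(KX+|X|^{4/3}X\big),\tag{2.2}
$$

which has the conserved energy

$$
\tfrac49X'^2-KX^2-\tfrac35|X|^{10/3}.\tag{2.3}
$$

Let $E$ be the energy of $u$ and $\hat E$ that of $v$. The equation for $N$ is

$$
E=\sigma_v^2\hat E .\tag{2.4}
$$

These are all the field equations, since the trace and the $zz$ component determine the Einstein equation for this ansatz. The original fields are

$$
ds^2=u^{4/3}\big(dz^2+\gamma_{\mu\nu}dx^\mu dx^\nu\big),\qquad \sigma=\sigma_v\rho,\qquad \rho\equiv v/u .\tag{2.5}
$$

The sectional curvatures are $-\frac35-Eu^{-10/3}$ along the slices and $-\frac35+\frac32Eu^{-10/3}$ across them.

We consider each solution on the maximal interval where $0<u<\infty$. We call it *regular* if the curvature is bounded and $|\sigma|<1$ on that interval. Thus $v$ must exist for as long as $u$ does, and $u$ must stay away from zero if $E\neq0$.

Two kinds of orbit of (2.2) will be needed. A *bounce* comes in from infinity, turns at $|X|=X_0$ and goes back. Bounces exist for $E<0$ if $K\ge0$, and for $E<2/5$ if $K=-1$. Their half-length in $z$ is

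$$
T_b(E)=\frac23\int_1^\infty\frac{dx}{\sqrt{K(x^2-1)+\frac35X_0^{4/3}(x^{10/3}-1)}} .\tag{2.6}
$$

Since $X_0$ decreases with $E$, the function $T_b$ is strictly increasing.

For $K=-1$ the motion takes place in the potential

$$
U(X)=X^2-\tfrac35|X|^{10/3},
$$

which has maxima $U(\pm1)=2/5$. As $E\uparrow2/5$ we have $X_0\to1$ and $T_b\to\infty$. For $E>2/5$ the orbit is a *crossing* from $-\infty$ to $+\infty$, with half-length

$$
T_c(E)=\frac23\int_0^\infty\frac{dX}{\sqrt{E-U(X)}} .\tag{2.7}
$$

This function is strictly decreasing and diverges as $E\downarrow2/5$.

Near a point where $X\to+\infty$, let $t$ be the distance in $z$ to that point and let $y=X^{-2/3}$. With a dot denoting $d/dt$,

$$
\dot y=\sqrt{\tfrac35+Ky^2+Ey^5},\qquad y(0)=0,\qquad \partial_Ey=\dot y\int_0^t\frac{y^5}{2\dot y^2}\,dt .\tag{2.8}
$$

Hence $y$ is analytic in $(t,E)$ while $\dot y>0$, and $y\simeq t/\ell$. Also, $\partial_Ey$ is $t^6$ times a positive analytic function. If $u$ and $v$ diverge at the same point, it follows that

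$$
1-\rho^2=(\hat E-E)\,t^5\times\big(\text{a positive analytic function of }t,E,\hat E\big).\tag{2.9}
$$

## 3. Exact solutions

No solution with $E<0$ is regular. In that case (2.4) gives $\hat E<E<0$, so both orbits are bounces and $T_b(\hat E)<T_b(E)$. Then $v$ diverges before $u$ does.

### 3.1 Minkowski and de Sitter slices

If $K\ge0$ and $E>0$, then $u$ reaches zero and the curvature diverges. Regularity therefore requires $E=\hat E=0$, and the metric is AdS$_5$.

For $K=0$ we have $u=(\ell/z)^{3/2}$ on $z>0$. The function $v$ is either zero or, up to sign, a translate of $u$ that is finite on $z>0$. The regular Minkowski solutions are thus $\sigma=0$ and

$$
\text{(a)}\qquad ds^2=\frac{\ell^2}{z^2}\big(dz^2+\eta_{\mu\nu}dx^\mu dx^\nu\big),\qquad \sigma=\pm\sigma_v\Big(\frac{z}{z+z_0}\Big)^{3/2},\qquad z_0\ge0 .\tag{3.1}
$$

For $K=1$, replace $z$ and $z+z_0$ in the two profiles by their hyperbolic sines.

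The solutions with constant $\sigma$ are Weyl equivalent to the curved solution of [1], and they preserve $SO(4,2)$. For $z_0>0$, the expansion $\sigma=Az^{3/2}+Bz^{5/2}+\dots$ obeys

$$
B=-\tfrac32\sqrt\lambda\,|A|^{2/3}A .\tag{3.2}
$$

This boundary condition is conformally invariant and does not involve $z_0$. We adopt it for this family. The length $z_0$ then breaks $SO(4,2)$ spontaneously to the Poincaré group, and no Weyl transformation removes it.

### 3.2 AdS$_4$ slices

Let $K=-1$. If $E>2/5$, then $u$ reaches zero. If $E=2/5$, then $u$ either reaches zero or exists on an infinite interval, whereas $v$ is a crossing of finite length. If $0<E<2/5$, the orbits inside the well reach zero. A regular solution therefore has $0\le E<2/5$, and $u$ is a bounce.

Now require $|\sigma|\to\sigma_v$ at both ends, so that $v$ diverges at the same two points as $u$. If $v$ is a bounce, the monotonicity of $T_b$ forces $\hat E=E=0$, which gives the vacua $\sigma=\pm\sigma_v$. Otherwise $v$ is a crossing, and

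$$
T_b(E)=T_c(E/\sigma_v^2),\qquad \tfrac25\sigma_v^2<E<\tfrac25 .\tag{3.3}
$$

On this interval the left side minus the right side increases strictly from $-\infty$ to $+\infty$. So (3.3) has exactly one root. Writing $T$ for the common half-length, we obtain

$$
\text{(b)}\qquad z=\frac23\int_{X_0}^{u}\frac{dX}{\sqrt{E-U(X)}}=\frac23\int_0^{v}\frac{dX}{\sqrt{\hat E-U(X)}},\qquad 0\le z<T .\tag{3.4}
$$

The function $u$ is extended evenly to negative $z$, and $v$ is extended oddly. This wall is unique up to translation and reflection of $z$.

It remains to check regularity. With $t=T-z$,

$$
t=\frac23\int_u^\infty\frac{dX}{\sqrt{E-U}}=\frac23\int_v^\infty\frac{dX}{\sqrt{\hat E-U}} .\tag{3.5}
$$

Since $\hat E>E$, this implies $v<u$. Next, (2.2) gives

$$
(u^2\rho')'=-\tfrac94\,uv\,(u^{4/3}-v^{4/3})<0\qquad(0<z<T),\tag{3.6}
$$

and $u^2\rho'=O(t)$ by (2.9). Hence $\rho'>0$, and $\sigma$ increases strictly from $-\sigma_v$ to $\sigma_v$.

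The wall is therefore regular, with $1-\sigma^2>\epsilon$ everywhere. Its metric is analytic and asymptotically AdS$_5$ at both ends. The scalar is $C^4$ at its zero, because of the fractional power, and analytic elsewhere.

## 4. Scalar and vector perturbations

We pass to the Einstein frame $g_E=(1-\sigma^2)^{2/3}g$ and define

$$
\sigma=\tanh\theta,\qquad s=\frac{4\theta}{\sqrt3},\qquad a^3=w\equiv u^2-\sigma_v^2v^2 .\tag{4.1}
$$

The Lagrangian becomes $\frac{M^3}{2}[R_E-(\partial s)^2-2V(s)]$, and the background is $g_E=a^2(dz^2+\gamma)$. With $\mathcal H=a'/a$,

$$
s'^2=3(\mathcal H^2-\mathcal H'-K),\qquad s''+3\mathcal Hs'=a^2V_s .\tag{4.2}
$$

We may take $s'>0$ for the wall (b), and for (a) with $z_0>0$. Perturbations are expanded in scalar, vector and tensor harmonics of $\gamma$, whose wave operator is $\Box$.

A vector mode can be brought to the form $\delta g_{z\mu}=a^2B_\mu$ with $\nabla^\mu B_\mu=0$. The $z\mu$ equation is then $(\Box+3K)B_\mu=0$. This is the Proca equation with $m^2=-6K$, so neither background has a vector instability.

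For scalar modes we use the longitudinal gauge,

$$
ds_E^2=a^2\big[(1+2\alpha)dz^2+(1+2\psi)\gamma_{\mu\nu}dx^\mu dx^\nu\big].
$$

The traceless $\mu\nu$ equation, the $z\mu$ equation and the $zz$ equation are [5]

$$
\alpha=-2\psi,\qquad s'\delta s=3(\mathcal H\alpha-\psi'),\tag{4.3}
$$

$$
3(\Box+4K)\psi+12\mathcal H(\psi'-\mathcal H\alpha)=s'\delta s'-s'^2\alpha-a^2V_s\,\delta s .\tag{4.4}
$$

The remaining equations follow from the Bianchi identity. Put $G=a^2\psi$, $\Pi=1/(as'^2)$ and $\Box=m^2$. Eliminating $\alpha$ and $\delta s$ with (4.2) and (4.3) gives

$$
-(\Pi G')'+\frac{2}{3a}G=(m^2+4K)\,\Pi G,\qquad \Pi G'=-\frac{a\,\delta s}{3s'} .\tag{4.5}
$$

A similar positive operator appears for open universes in [14]. Whenever the boundary term $\bar G\,\Pi G'$ vanishes, we have

$$
(m^2+4K)\int\Pi|G|^2dz=\int\Big(\Pi|G'|^2+\frac{2}{3a}|G|^2\Big)dz>0 .\tag{4.6}
$$

**The wall (b).** Near either end, (2.9) gives $a\sim t^{-1}$, $s'\sim t^4$ and $\Pi\sim t^{-7}$. The scalar has $m^2\ell^2=5$ in the broken vacuum, so its two fall-offs are $t^{-1}$ and $t^5$.

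We impose the usual source-free conditions. In the gauge $\delta g_{zA}=0$ they read $\delta g_{\mu\nu}/a^2=O(t^4)$ and $\delta s=O(t^5)$. Passing to the longitudinal gauge shifts $z$ by $O(t^3)$. This leaves $G=O(1)$ and $\delta s=O(t^5)$, so $\Pi G'$ is bounded and $G$ has a limit $G_0$.

If $(m^2-4)G_0\ne0$, equation (4.5) would give $\Pi G'\sim t^{-6}$, a contradiction. For $m^2\neq4$ we therefore have $G=O(t^8)$, and (4.6) applies. Thus every scalar mode has a real mass with

$$
m^2\ge4 .\tag{4.7}
$$

This is far above the Breitenlohner–Freedman bound $-9/4$ [15]. In particular, the wall has no light modulus.

**The Minkowski solution (a).** Here $\Pi(0)$ is finite and nonzero. The linearization of (3.2) is $\delta B/\delta A=5B/(3A)$, which is equivalent to

$$
\delta s/s'=cz+O(z^3),\tag{4.8}
$$

with $c$ independent of $z$. With the boundary metric held fixed, the change to the longitudinal gauge again shifts $z$ by $O(z^3)$. It preserves (4.8) and leaves $G$ bounded.

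Since $a=(\ell/z)(1+O(z^3))$, condition (4.8) gives $(\Pi G')'\to0$ as $z\to0$. Equation (4.5) then gives $m^2G(0)=0$. A mode with $m^2\notin[0,\infty)$ would thus vanish at $z=0$ and decay exponentially as $z\to\infty$. This is excluded by (4.6).

At $m^2=0$, substitution using (4.2) shows that (4.5) is solved by

$$
G=-\frac{\mathcal H}{a}\int_z^\infty a^3dz-\frac{a^2}{2},\qquad \delta s=-\frac{s'}{a^3}\int_z^\infty a^3dz .\tag{4.9}
$$

Here $a^3=\ell^3[z^{-3}-\sigma_v^2(z+z_0)^{-3}]$. So $G(0)$ is finite and $\delta s/s'=-z/2+O(z^3)$, as (4.8) requires. At large $z$ we have $\Pi\sim z^5$ and $G=O(z^{-4})$, so $\int\Pi G^2dz$ converges. This is the normalizable Goldstone mode of the broken conformal symmetry.

## 5. Tensor perturbation

Let $\delta g_{\mu\nu}=a^2f(z)H_{\mu\nu}(x)$, where $H$ is transverse and traceless and $(\Box-2K)H=m^2H$. The profile satisfies [5, 8]

$$
-(wf')'=m^2wf,\qquad \int w|f|^2dz<\infty .\tag{5.1}
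$$

Equivalently, $\sqrt wf$ solves a Schrödinger equation with potential $V_T=(\sqrt w)''/\sqrt w$. At a boundary $V_T\simeq15/(4t^2)$, which is the potential found in [1], and normalizability selects $f=O(t^4)$. Integration by parts gives $m^2\ge0$ on all our backgrounds.

A zero mode has the form $c_1+c_2\int dz/w$. For the regular solutions with $K\ge0$ we have $\epsilon u^2\le w\le u^2$. Normalizability at $z=0$ leaves only $f\propto\int_0^zdz/w$. For this function $wf^2$ grows at infinity like $z^5$ if $K=0$, and like $e^{3z}$ if $K=1$. There is therefore no normalizable massless graviton, which completes statement 1.

For the wall (b), $V_T$ diverges at both ends of a finite interval. The spectrum is discrete, and it is strictly positive because a constant $f$ is not normalizable. This completes statement 2. The eigenfunctions are alternately even and odd, so from now on we work on $0\le z<T$.

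### 5.1 The wall at small $\epsilon$

As $\epsilon\to0$, equation (3.3) shows that $E,\hat E\to2/5$ and $T\to\infty$. Also $\hat E-E=\epsilon\hat E$. Define $q(X)=\sqrt{2/5-U(X)}$.

*At fixed $z$*, continuous dependence on initial data gives $u\to1$ and $v\to v_0$. Here $v_0$ is the kink defined by $v_0'=\frac32q(v_0)$ and $v_0(0)=0$. Hence $w\to w_0=1-v_0^2$.

*At fixed $t$*, both $u$ and $v$ tend to the orbit $X(t)>1$ of energy $2/5$. By (2.9), $(1-\rho^2)/\epsilon$ converges with its derivatives to $\nu=-\frac45\,\partial_E\ln X$. Differentiating (3.5) with respect to the energy gives

$$
\nu=\frac{2q(X)}{5X}\int_X^\infty\frac{dx}{q(x)^3},\qquad \frac w\epsilon\to X^2(1+\nu).\tag{5.2}
$$

We also need bounds that are uniform between these two regions. The difference $d=u-v>0$ satisfies

$$
d''=\Omega d,\qquad \Omega=\frac94\Big(\frac{u^{7/3}-v^{7/3}}{u-v}-1\Big).
$$

The function $\Omega$ is positive and increasing, because $u>1$ and both $u$ and $v$ increase. Thus $d$ is convex. It tends to zero at $T$, so $\kappa=-d'/d$ is positive, and

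$$
\kappa'=\kappa^2-\Omega .\tag{5.3}
$$

If $\kappa^2<\Omega$ at some point, $\kappa$ would decrease from then on and $d$ could not vanish at $T$. Hence $\kappa\ge\sqrt\Omega$, and $\kappa$ is nondecreasing. Since $\kappa(0)=v'(0)/u(0)\to\sqrt{9/10}$, we have $\kappa\ge1/2$ for small $\epsilon$.

At $t=1$, equation (2.9) shows that $d$ is comparable to $\epsilon$. Moreover $w=\epsilon v^2+(u+v)d$, and $u$ is uniformly bounded for $t\ge1$. With positive constants $c,C$ independent of $\epsilon$, we conclude that

$$
\begin{aligned}
&c\,\epsilon\,e^{t/2}\le d\le w\le Ce^{-z/2} &&(t\ge1),\\
&c\,\epsilon\,t^{-3}\le w\le C\epsilon\,t^{-3} &&(t\le1).
\end{aligned}\tag{5.4}
$$

### 5.2 The light graviton

Define

$$
J=\int_0^T\frac{dz}{w},\qquad F(z)=\frac1J\int_z^T\frac{dz}{w}.
$$

For every $\lambda>1$ we have the two-sided bound

$$
J\int_0^TwF^2dz\ \le\ \frac1{m_0^2}\ \le\ J\int_0^TwF\,dz .\tag{5.5}
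$$

The first inequality is the Rayleigh principle with trial function $F(|z|)$, for which $\int_0^TwF'^2dz=1/J$.

For the second, the ground state $f_0$ is positive and decreasing on $(0,T)$. Therefore $-wf_0'\le m_0^2f_0(0)\int_0^zw\,dz$. Dividing by $w$, integrating over $(0,T)$ and exchanging the integrals gives the inequality.

By (5.2), (5.4) and dominated convergence in $t$,

$$
\epsilon J\to J_0=\frac23\int_1^\infty\frac{dX}{q(X)\,X^2\,(1+\nu(X))}\in(0,\infty).\tag{5.6}
$$

In particular $J\to\infty$, so $F\to1$ at fixed $z$. On $t\le1$ we have $F\le Ct^4$, so that region contributes only $O(\epsilon)$ to either integral in (5.5). On $t\ge1$ both integrands are bounded by $Ce^{-z/2}$. Both integrals therefore converge to

$$
I=\int_0^\infty w_0\,dz=\frac23\int_0^1\frac{(1-X^2)\,dX}{q(X)} .\tag{5.7}
$$

This proves the first part of (1.4), with

$$
C_*=\frac1{I\,J_0}.\tag{5.8}
$$

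### 5.3 The Kaluza–Klein gap

The eigenvalue $m_1^2$ is the lowest one on $(0,T)$ with $f(0)=0$. For any $\Psi$ compactly supported in this interval,

$$
\int\Big(\Psi'^2+\frac{\rho''}{\rho}\Psi^2\Big)dz=\int\rho^2\,(\Psi/\rho)'^{\,2}\,dz\ge0 .
$$

Hence $m_1^2\ge\inf(V_T-\rho''/\rho)$.

Introduce

$$
p=u^{4/3}-1,\qquad h=\frac{u'}{u},\qquad n=\frac{1-\rho^2}{1-\sigma^2}=\frac{u^2-v^2}{w}\in(0,1].
$$

From $u=\sqrt w\cosh\theta$ and $\sigma_vv=\sqrt w\sinh\theta$ we obtain

$$
V_T=\cosh^2\!\theta\,\frac{u''}{u}-\sinh^2\!\theta\,\frac{v''}{v}-\theta'^2 .
$$

Equations (2.2) and (3.6) then give

$$
V_T=Q-\tfrac94(u^{4/3}-v^{4/3}),\qquad V_T-\frac{\rho''}{\rho}=Q+2h\frac{\rho'}{\rho}\ \ge\ Q,\tag{5.9}
$$

where

$$
Q=\frac94p+\frac94(1+p)\,n\,\frac{1-\rho^{4/3}}{1-\rho^2}-\frac{\sigma_v^2n^2\rho'^2}{(1-\rho^2)^2}.\tag{5.10}
$$

We show that $\liminf Q\ge3/4$ along any sequence of points with $\epsilon\to0$. After passing to a subsequence, one of three cases holds.

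**Case 1: $z$ stays bounded.** Then $p\to0$, $n\to1$ and $\rho\to v_0$. With $x=v_0^{2/3}\in[0,1)$,

$$
Q\to\frac34+\frac{3(1-x)^3(4+12x+9x^2+5x^3)}{20(1-x^3)^2}\ \ge\ \frac34 .\tag{5.11}
$$

**Case 2: $z$ and $t$ both diverge.** By monotonicity and the two limits of Section 5.1, $u,v\to1$ on every interval of fixed length around the point. Hence $p,h\to0$ and $\Omega\to3$ there, and (5.4) gives $n\to1$.

We know that $\kappa\ge\sqrt\Omega$. If $\kappa$ stayed a fixed amount above $\sqrt3$, equation (5.3) would make it diverge within a bounded distance, which is impossible. So $\kappa\to\sqrt3$. Since $\rho'=(1-\rho)(\kappa+h)$, we find $Q\to\frac32-\frac34=\frac34$.

**Case 3: $t$ stays bounded.** If $t\to0$, then $p\to\infty$ while the last term of (5.10) is $O(t^8)$, so $Q\to\infty$. Otherwise we use the limit (5.2), in which $n=\nu/(1+\nu)$. With $k=-\nu'/\nu\ge0$,

$$
Q\to Q_0=\tfrac94p+\tfrac32(1+p)n-\tfrac14k^2n^2 .\tag{5.12}
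$$

The terms of order $\epsilon$ in (3.6) and in the expression for $\hat E-\rho^2E$ obtained from (2.3) give

$$
k'=k^2-2hk-3(1+p),\qquad \frac1n=(1+p)^{3/2}\Big(1+p+\frac{10}{9}hk\Big).\tag{5.13}
$$

We compare $k$ with $\bar k=\sqrt{3(1+5p)}$. Put $x=X^{2/3}>1$, so that

$$
p=x^2-1,\qquad h^2=\frac{9(x-1)^2(3x^3+6x^2+4x+2)}{20x^3}.
$$

The identity

$$
\begin{aligned}
&15x^3(x+1)^2(5x^2-4)-(3x^3+6x^2+4x+2)(5x^2-3)^2\\
&\qquad=(x-1)(5x^4+15x^3+48x^2+54x+18)
\end{aligned}
$$

shows that

$$
h\le\frac{3p\,\bar k}{4+10p}.\tag{5.14}
$$

Since $p'=\frac43(1+p)h$, inequality (5.14) is equivalent to $\bar k'\le\bar k^2-2h\bar k-3(1+p)$. Therefore

$$
(k-\bar k)'\ge(k+\bar k-2h)(k-\bar k).
$$

Near $t=0$ we have $k\simeq\bar k\simeq5/t$ and $k+\bar k-2h=7/t+O(1)$. If $k-\bar k$ were positive anywhere, it would grow at least like $t^{-7}$, which is impossible. So $k\le\bar k$, and (5.12) gives

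$$
Q_0\ \ge\ \tfrac34+\tfrac34(1-n)\big[(1+5p)\,n-(1-3p)\big].\tag{5.15}
$$

The bracket is nonnegative when $p\ge1/3$. For $p<1/3$, inequality (5.14) gives $hk\le9p/2$, and $(1+p)^{3/2}\le1+2p$. By (5.13),

$$
\frac{1-3p}{n}\le(1-3p)(1+2p)(1+6p)=1+5p-12p^2-36p^3\le1+5p .
$$

So the bracket is nonnegative here too, and $Q_0\ge3/4$.

The three cases prove that $\liminf m_1^2\ge3/4$.

For the opposite bound, (5.9) and (5.11) show that $V_T$ converges at fixed $z$ to a potential that tends to $3/4$ as $z\to\infty$. Choose $j+1$ broad trial functions with disjoint supports at large $z$, independent of $\epsilon$. The min–max principle then gives $\limsup m_j^2\le3/4$. This completes the proof of (1.4).

Finally we determine the shape of the light mode. The normalized trial function proportional to $\sqrt w\,F(|z|)$ has Rayleigh quotient $O(\epsilon)$. Because of the gap, its component orthogonal to the ground state tends to zero. The estimates of Section 5.2 then give, for the normalized ground state,

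$$
\sqrt w\,f_0\ \longrightarrow\ \sqrt{\frac{1-v_0(z)^2}{2I}}\qquad\text{in }L^2(\mathbb R).\tag{5.16}
$$

The limit falls off as $e^{-\sqrt3|z|/2}$, so the graviton is bound to the zero of the scalar. Its 4D Planck mass tends to the finite value $M_4^2=2IM^3$, although $\int w\,dz$ diverges for every $\epsilon>0$.

## 6. Summary and discussion

We have determined when the model proposed in [1] supports a source-free brane-world. Its Minkowski solutions (a) break conformal symmetry with a gauge-invariant scale and a normalizable Goldstone mode. They are stable in the scalar, vector and tensor sectors. No regular Minkowski or de Sitter solution localizes a massless graviton.

The broken symmetry does produce a brane with AdS$_4$ slices. The wall (b) is unique and stable, and it exists for every $\lambda>1$. The only adjustment needed for a light graviton is to take $\epsilon=1-\phi_v^2/\phi_P^2$ small, where $\phi_v=\sigma_v\phi_P$. The effective Planck mass is then of order $M$ at the core of the wall and is suppressed in the vacua on either side, which traps the graviton. In contrast with the Janus limit [8], the rest of the tower remains massive, so $m_0/m_1\to0$.

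The result has limits. The gap in (1.4) is of the order of the AdS$_4$ curvature, so the model does not give 4D gravity at distances much shorter than the AdS$_4$ radius. Classical gravity is reliable in the two vacua only if $\epsilon M^3\ell^3\gg1$. The Minkowski family requires the particular coefficient in the boundary condition (3.2). We have proved linear mode stability only, and the nonlinear stability of the wall remains open.
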